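\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Pa}{Par}

\begin{document}
\title[On $(\alpha_n)$-perforated sets]{On $(\alpha_n)$-perforated sets and a criterion for fatness and thinness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Ojala's classification of fat and thin $(\alpha_n)$-regular sets to sets with overlapping holes and no underlying system of cubes. When the holes have relative size comparable to $\alpha_n$, we also find the exact thresholds for the dimension of a doubling measure that charges, or annihilates, the set. We then give necessary and sufficient conditions for an arbitrary Borel set in a complete doubling metric space to be fat or thin. For closed sets they take the form of an explicit recursion. As an application, products of fat sets are fat.
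\end{abstract}

\maketitle

\section{Introduction}

A Borel measure $\mu$ on a metric space $X$ is \emph{doubling} if, for some $C$,
\[
0<\mu(B(x,2r))\le C\mu(B(x,r))<\infty
\]
for all open balls $B(x,r)$. Throughout, $X$ is complete and \emph{doubling}: each ball can be covered by boundedly many balls of half the radius. Such a space carries doubling measures \cite{VK,LS}. A Borel set is \emph{fat} if no doubling measure vanishes on it, and \emph{thin} if all of them do.

For a sequence $0<\alpha_n<1$, let
\[
\tau=\inf\Big\{p>0:\sum_n\alpha_n^p<\infty\Big\}\in[0,\infty].
\]
In the notation of \cite{Oj}, $\tau=0$ means $(\alpha_n)\in\ell^0$ and $\tau=\infty$ means $(\alpha_n)\notin\ell^\infty$. The symmetric Cantor set with relative gaps $\alpha_n$ is fat exactly when $\tau=0$, and thin exactly when $\tau=\infty$ \cite{Wu,SW,BHM}. On the line, this was extended to uniform Cantor sets \cite{HWW,PW} and to nice $(\alpha_n)$-regular Cantor sets \cite{CS}. Products of uniform Cantor sets were treated in \cite{WWW}.

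Heinonen \cite[14.42]{He} asked for analogues beyond the line. The natural setting is a \emph{uniformly perfect} space: $X$ has more than one point and, for some $D$, the set $B(x,r)\setminus B(x,r/D)$ is nonempty whenever $B(x,r)\ne X$. Sufficient conditions for fatness and for thinness in such spaces are given in \cite[Theorem 3.2]{ORS} and \cite[Lemma 4.1]{CS}. Ojala \cite[Theorem 1.2]{Oj} proved both equivalences for his $(\alpha_n)$-regular sets. These are built from nested cubes, and nearby cubes of one generation must have comparable size. We work with the following larger class, writing $cB(x,r)=B(x,cr)$.

\begin{definition}\label{def:perf}
A Borel set $E\subset X$ is \emph{$(\alpha_n)$-perforated} if there are constants $\Lambda,\kappa\ge1$ and a countable family of balls $B_i=B(x_i,r_i)$, indexed by disjoint \emph{generations} $I_1,I_2,\dots$, with the following properties.
\begin{enumerate}[(I)]
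\item No point lies in more than $\Lambda$ balls of one generation. For each $r>0$, no point lies in more than $\Lambda$ balls with $r\le r_i<2r$.
\item Each $x\in E$ lies in a sequence of balls $\Lambda B_{i_n}$, with $i_n\in I_n$ for all $n$, whose radii are bounded.
\item If $i\in I_n$, then $\Lambda^{-1}\alpha_n^{\kappa}B_i$ does not meet $E$.
\item For each $N$ there is a ball $B(z,r)$ with $r<1/N$ such that $B(z,r)\setminus E$ is covered by the balls $\Lambda\alpha_n^{1/\kappa}B_i$ with $n>N$, $i\in I_n$ and $r_i\le\Lambda r$.
\end{enumerate}
\end{definition}

The holes may overlap, and neighbouring balls of one generation may have unrelated radii. A ball may also be much larger than the holes of the preceding generation. The class contains both the sets of \cite{Oj} and the nice sets of \cite{CS}; see Remark \ref{rem:incl}.

To state the result we need the Assouad and lower dimensions. Let $N(x,R,r)$ be the largest size of an $r$-separated subset of $B(x,R)$. Then $\dim_AX$ is the infimum of the $t$ for which $N(x,R,r)\le C(R/r)^t$, and $\dim_LX$ is the supremum of the $t$ for which $N(x,R,r)\ge c(R/r)^t$. The bounds are required for all $x$ and all $0<r<R<\min\{1,\diam X\}$. Replacing $N(x,R,r)$ by $\mu(B(x,R))/\mu(B(x,r))$ defines $\dim_A\mu$ and $\dim_L\mu$. For a doubling measure on a uniformly perfect space, it is standard (see \cite[13.1]{He} and \cite{KL}) that
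\begin{equation}\label{eq:dims}
0<\dim_L\mu\le\dim_LX\le\dim_AX\le\dim_A\mu<\infty .
\end{equation}

\begin{theorem}\label{thm:main}
Let $X$ be complete, doubling and uniformly perfect, and let $E\subset X$ be $(\alpha_n)$-perforated. Then $E$ is fat if and only if $\tau=0$, and thin if and only if $\tau=\infty$. If $\kappa=1$, then moreover
\begin{align*}
\inf\{\dim_A\mu:\mu\text{ doubling},\ \mu(E)>0\}&=\max\{\tau,\dim_AX\},\\
\sup\{\dim_L\mu:\mu\text{ doubling},\ \mu(E)=0\}&=\min\{\tau,\dim_LX\},
\end{align*}
where $\inf\emptyset=\infty$ and $\sup\emptyset=0$.
\end{theorem}

For example, take the planar Sierpi\'nski carpet whose $n$th step removes the middle square of an $a_n\times a_n$ grid, where $a_n\approx n^{1/5}$. Doubling measures on $\mathbb R^2$ that charge it can have Assouad dimension arbitrarily close to $5$, but not less than $5$. Without the conditions on $\mu(E)$, the two extremal values are $\dim_AX$ and $\dim_LX$, by \cite{VK,LS,BG,KL}. We do not decide when the extrema in Theorem \ref{thm:main} are attained.

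Our second theorem assumes nothing about the structure of $E$, and does not need uniform perfectness. It uses a hyperbolic filling of $X$ (compare \cite{BP}). Let $b\ge10$ and $\rho_n=b^{-n}$. For $n\ge0$, choose a maximal $\rho_n$-separated set $\{x_v:v\in V_n\}$. Let $V$ be the disjoint union of the \emph{levels} $V_n$, and put $\rho_v=\rho_n$ for $v\in V_n$. Call $w\in V_{n+1}$ a \emph{child} of $v\in V_n$, and $v$ a \emph{parent} of $w$, if $d(x_v,x_w)<2\rho_n$. Denote the sets of children and parents by $\Ch(v)$ and $\Pa(v)$, with $\Pa(v)=\{v\}$ for $v\in V_0$. We write $v\to x$ if $\rho_v\to0$ and $x_v\to x$.

Now take $b=10$, and fix $0<\gamma_0\le1/100$ with $\gamma_0^2\#\Ch(v)\le1/2$ for all $v$. For $0<\gamma\le\gamma_0$ and $u\colon V\to\mathbb R$, set
\[
\MM^+_\gamma u(v)=\frac{\gamma}{\#\Pa(v)}\sum_{\Pa(v)}u+\gamma^2\sum_{\Ch(v)}u+\big(1-\gamma-\gamma^2\#\Ch(v)\big)\max_{\Ch(v)}u .
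\]
Define $\MM^-_\gamma$ in the same way, with $\min$ in place of $\max$.

\begin{theorem}\label{thm:all}
Let $E$ be a Borel subset of a complete doubling metric space.
\begin{enumerate}[(a)]
\item $E$ is not thin if and only if, for some $\gamma\in(0,\gamma_0]$, there is a nonzero $u\colon V\to[0,1]$ such that $u\le\MM_\gamma^+u$ and $u(v)\to0$ as $v\to x$, for every $x\notin E$.
\item $E$ is not fat if and only if, for some $\gamma\in(0,\gamma_0]$, there is $u\colon V\to[0,\infty)$ such that $\MM_\gamma^-u\le u$ and $u(v)\to\infty$ as $v\to x$, for every $x\in E$.
\item Let $E$ be closed, and let $\chi$ be the indicator of $\{v:\dist(x_v,E)<\rho_v^{1/2}\}$. Then the pointwise limits
\[
\omega^\pm_\gamma=\lim_{k\to\infty}(\MM_\gamma^\pm)^k\chi
\]
exist. The set $E$ is thin if and only if $\omega^+_\gamma\equiv0$ for all $\gamma\in(0,\gamma_0]$. It is fat if and only if $\omega^-_\gamma\not\equiv0$ for all $\gamma\in(0,\gamma_0]$.
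\end{enumerate}
\end{theorem}

This is a criterion of capacity type. Each number $(\MM^\pm_\gamma)^k\chi(v)$ is computed from finitely many distances. We know of no earlier characterization of this generality, even in $\mathbb R^n$. The method also gives the following result, proved in \cite{WWW} for uniform Cantor sets.

\begin{corollary}\label{cor:prod}
Let $E$ and $E'$ be Borel subsets of complete doubling spaces $X$ and $X'$. Then $E\times E'$ is fat in $X\times X'$ if and only if $E$ and $E'$ are fat.
\end{corollary}

Both theorems rest on Section \ref{sec:exit}, where we identify doubling measures with the exit distributions of certain random walks on $V$. Several ideas are adapted from elsewhere. The comparison of exit measure and Green function is modelled on elliptic theory \cite{CFMS}. The operators $\MM_\gamma^\pm$ resemble those behind nonlinear harmonic measures on trees \cite{KLW} and tug-of-war with noise \cite{PS}. Lemma \ref{le:select} is a weighting argument in the style of Erd\H{o}s and Selfridge \cite{ES}. Prescribing a power law for the measure of the holes is the strategy of \cite{CS} and \cite{Oj}. A different metric description of doubling measures, which compares finite unions of balls, appears in \cite{FPS}.

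\begin{remark}[Regular sets are perforated]\label{rem:incl}
The sets of \cite[Definition 1.1]{Oj} come from nested partitions of $X$ into cubes with $B(x_Q,r_Q)\subset Q\subset B(x_Q,C_1r_Q)$. From each cube $Q$ of generation $n$ one deletes the cube $H\ne Q$ of generation $n+1$ that contains $x_Q$. Its radius satisfies $C_2^{-1}\alpha_n^{1/d}\le r_H/r_Q\le C_2\alpha_n^d$. We shall not need the comparability condition (V) of that definition.

For each $Q$ not contained in a deleted cube, put $B_Q=B(x_H,cr_Q)$. For a small fixed $c$ we have $B_Q\subset Q$. Indeed, either $C_1C_2\alpha_n^d\le1/2$ and $d(x_H,x_Q)\le r_Q/2$, or $r_H/r_Q$ is bounded below. So the balls of one generation are disjoint. Also, the centre of $B_Q$ lies in no ball of a later generation. Hence balls that share a point and have radii in $[r,2r)$ have $r$-separated centres, which gives (I). For the same reason, the radii tend to zero along any decreasing sequence of these cubes. Uniform perfectness gives $r_{Q'}\le2DC_1r_Q$ when $Q'\subset Q$ and $Q'\neq X$. Conditions (II)--(IV) follow with $\kappa=1/d$, taking for $B(z,r)$ a ball $B_Q$ of high generation. The same argument, with balls centred at the midpoints of the gaps, covers the nice $(\alpha_n)$-regular Cantor sets of \cite{CS}, with $\kappa=1$.
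\end{remark}

\section{Additional notation}

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the points, radii, levels and indices involved, and $A\approx B$ if both inequalities hold. Such constants may depend on $b$ unless we say otherwise.

For each $n$, choose a Borel partition of $X$ into \emph{cells} $Q_v$, $v\in V_n$, with
\[
B(x_v,\rho_n/2)\subset Q_v\subset B(x_v,\rho_n).
\]
Let $v_n(x)\in V_n$ be the vertex whose cell contains $x$. Then $v_{n+1}(x)$ is a child of $v_n(x)$. There is $C_0$, independent of $b$, such that a ball of radius $3\rho_n$ meets at most $C_0$ cells of level $n$. In particular, $1\le\#\Pa(v)\le C_0$.

Suppose that $v\in V_k$, $d(x_v,x)<L\rho_k$, $b^j\ge2L$ and $k\ge j\geq1$. Then $v_{k-j}(x)$ is a parent of $v_{k-j+1}(x_v)$, and hence
\begin{equation}\label{eq:path}
v\text{ is joined to }v_k(x)\text{ by a path of }2j\text{ edges}.
\end{equation}

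Fix a doubling measure $m$, and $s_0$ with $m(B(x,R))\le C(R/r)^{s_0}m(B(x,r))$ for all $r<R$. Counting separated points in annuli shows that, for $M>s_0$,
\begin{equation}\label{eq:sum}
\sum_{v\in V_n}\big(1+d(x_v,x)/\rho_n\big)^{-M}\le C,
\end{equation}
with $C$ independent of $b$, $n$ and $x$.

Let $0<\gamma\le1/(10b)$, and let $\delta>0$ satisfy $\delta\#\Ch(v)\le1/2$ for all $v$. A \emph{$(\gamma,\delta)$-walk} is a random sequence $W_0,W_1,\dots$ in $V$ with the following property. Conditionally on $W_0,\dots,W_k$, the vertex $W_{k+1}$ is a uniformly chosen parent of $W_k$ with probability $\gamma$. Otherwise it is a child of $W_k$, and each child has total probability at least $\delta$. The probabilities of the children may depend on the history. If they depend only on $W_k$, the walk is \emph{Markov}, and we denote its transition matrix by $P$. A subscript in $\PP_v$ or $\EE_v$ indicates the starting vertex.

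A step from $v$ has length less than $2b\rho_v$. It multiplies the mean of $\rho_{W_k}^M$ by at most $b^{-M}+\gamma b^M$, which is at most $1/5$ for $M=1$. Therefore $W_k$ converges almost surely to a point $\xi\in X$, and
\begin{equation}\label{eq:tail}
\EE_v\,\rho_{W_k}\le5^{-k}\rho_v,\qquad \EE_v\,d(\xi,x_v)\le3b\rho_v .
\end{equation}
If $M\ge1$ and $\gamma\le b^{-M}/4$, the factor is at most $1/2$, and Minkowski's inequality gives
\begin{equation}\label{eq:moment}
\EE_v\,d(\xi,x_v)^M\lesssim\rho_v^M .
\end{equation}

Given a $(\gamma,\delta)$-walk from each $v\in V_0$, define the \emph{exit measure} and the \emph{Green function} by
\[
\mu(A)=\sum_{v\in V_0}m(Q_v)\PP_v(\xi\in A),\qquad
G(w)=\sum_{v\in V_0}m(Q_v)\sum_{k\ge0}\PP_v(W_k=w).
\]

\section{Doubling measures as exit measures}\label{sec:exit}

\begin{proposition}\label{pr:exit}
Every exit measure $\mu$ is doubling. More precisely,
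\begin{equation}\label{eq:green}
\mu(B(x,\rho_n))\approx G(v_n(x))\quad(n\ge0),\qquad \mu(B(x,r))\approx m(B(x,r))\quad(r\ge1).
\end{equation}
Moreover, $\dim_A\mu\le\log(1/\delta)/\log b$.
\end{proposition}

\begin{proof}
Put $g_n=G(v_n(x))$. If $w\in\Ch(v)$, then
\begin{equation}\label{eq:harnack}
G(w)\ge\delta G(v),\qquad G(v)\ge\gamma C_0^{-1}G(w).
\end{equation}
Thus $g_{n+1}\ge\delta g_n$, and clearly $g_0\gtrsim m(B(x,1))$. So it suffices to prove \eqref{eq:green}.

\emph{Lower bounds.} The events that the successive steps go to a parent are independent and have probability $\gamma\le1/100$. Consider the event that, for every $j$, at most $j/4$ of the $j$ steps after time $k$ go to a parent. It is independent of the history up to time $k$, and its probability is a positive constant by the law of large numbers. On this event, a walk with $W_k=v\in V_n$ is at level at least $n+j/2$ at time $k+j$. Hence $k$ is the time of its last visit to $V_n$, and $d(\xi,x_v)<3b\rho_n$. Summing over these disjoint possibilities gives
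\begin{equation}\label{eq:last}
\sum_{v\in A}G(v)\lesssim\mu\Big(\bigcup_{v\in A}B(x_v,3b\rho_n)\Big)\qquad(A\subset V_n).
\end{equation}
Taking $A=\{v_{n+2}(x)\}$ yields $\mu(B(x,\rho_n))\gtrsim g_{n+2}\gtrsim g_n$. In particular, $\mu(B(x,r))\gtrsim m(B(x,r))$ for $1\le r\le8b$. For larger $r$, take $A=\{v\in V_0:d(x_v,x)<r-3b\}$ and use $G(v)\ge m(Q_v)$.

\emph{Upper bounds.} Fix $M>s_0$ with $\delta b^M>1$. Given $x$ and $r$, put
\[
\Delta(v)=r+d(x_v,x)-4\rho_v,\qquad f(v)=\max\{\Delta(v),\rho_v\}^{-M}.
\]
A step from $v$ to a child increases $\Delta$ by at least $\rho_v$. A step to a parent decreases it by at most $6b\rho_v$. Since $6b\gamma<1-\gamma$, we have
\[
(1-\gamma)(1+y)^{-M}+\gamma(1-6by)^{-M}\le1
\]
for all small $y\ge0$. Apply this with $y=\rho_v/\Delta(v)$. We find $L\ge8$, independent of $x$ and $r$, such that a step from any vertex outside
\[
\Gamma=\{v:r+d(x_v,x)<L\rho_v\}
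\]
does not increase the conditional mean of $f$. After a step from $v\in\Gamma$, the value of $f$ is at most $(b/\rho_v)^M$. Since $f(W_k)\to(r+d(\xi,x))^{-M}$, Fatou's lemma gives
\begin{equation}\label{eq:test}
r^{-M}\mu(B(x,r))\lesssim\sum_{v\in V_0}m(Q_v)f(v)+\sum_{v\in\Gamma}G(v)\rho_v^{-M}.
\end{equation}
If $r\ge L$, then $\Gamma$ is empty and $f(v)\lesssim(r+d(x_v,x))^{-M}$. As $M>s_0$, we obtain $\mu(B(x,r))\lesssim m(B(x,r))$. This extends to all $r\ge1$, because $m$ is doubling.

Now let $r=\rho_n$, and fix $j$ with $b^j\ge2L$. The first sum in \eqref{eq:test} is $\lesssim m(B(x,1))\lesssim g_0$. The set $\Gamma$ meets only levels $k<n+j$, and each in boundedly many vertices. For $v\in\Gamma\cap V_k$ we have $G(v)\lesssim g_k$. If $k\ge j$, this follows from \eqref{eq:path} and \eqref{eq:harnack}. If $k<j$, then \eqref{eq:last} and the previous paragraph give $G(v)\lesssim m(B(x,1))\lesssim g_k$. By \eqref{eq:harnack}, also $g_k\lesssim\delta^{k-n}g_n$ for $k<n+j$. Hence
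\[
\mu(B(x,\rho_n))\lesssim g_n\sum_{k<n+j}(\delta b^M)^{k-n}\lesssim g_n .\qedhere
\]
\end{proof}

\begin{proposition}\label{pr:conv}
Let $\lambda$ be doubling, and take $m=\lambda$. If $\gamma$ is small enough, depending only on $X$, $b$ and the doubling constant of $\lambda$, then $\lambda$ is the exit measure of a Markov $(\gamma,\gamma^2)$-walk with $G(v)\le2\lambda(Q_v)$ for all $v$.
\end{proposition}

\begin{proof}
By doubling, $\sum_{w\in\Ch(v)}\lambda(Q_w)\lesssim\lambda(Q_v)$. For small $\gamma$, a Neumann series therefore solves
\[
T(v)=\lambda(Q_v)+\gamma T(v)+\gamma\sum_{w\in\Ch(v)}\frac{T(w)}{\#\Pa(w)}
\]
with $\lambda(Q_v)\le T(v)\le2\lambda(Q_v)$. For $w\in\Ch(v)$, put
\[
F(w,v)=\frac{\gamma T(w)}{\#\Pa(w)},\qquad F(v,w)=\lambda(Q_v\cap Q_w)+F(w,v).
\]
Put $F(v,v)=\gamma T(v)$ for $v\in V_0$, and $F=0$ on all other pairs. Intersecting cells of consecutive levels belong to a parent and a child. Hence
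\[
\sum_wF(v,w)=T(v)=\pi(v)+\sum_wF(w,v),
\]
where $\pi(v)=\lambda(Q_v)$ on $V_0$ and $\pi=0$ elsewhere. Set $P(v,w)=F(v,w)/T(v)$. Each parent of $v$ has probability $\gamma/\#\Pa(v)$. Each child has probability at least $c\gamma$, where $c>0$ comes from doubling. So $P$ defines a $(\gamma,\gamma^2)$-walk when $\gamma$ is small.

We claim that $G=T$. The identity $T=\pi+TP$ gives $T=\sum_{j<k}\pi P^j+TP^k$. Fix $x_0\in X$ and $M>s_0$, and let $f(v)=\rho_v(R+d(x_v,x_0))^{-M}$. Then $\sum_vT(v)f(v)<\infty$. All steps have length less than $2$, so $Pf\le f/2$ if $R$ is large. Thus $\sum_v(TP^k)(v)f(v)\to0$, and the claim follows.

It follows that $F(v,w)$ is the weighted expected number of steps from $v$ to $w$. Let $\varphi$ be Lipschitz with bounded support. Summing its increments along the walk gives
\begin{align*}
\int\varphi\,d\mu-\sum_v\pi(v)\varphi(x_v)&=\sum_{v,w}F(v,w)\big(\varphi(x_w)-\varphi(x_v)\big)\\
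&=\sum_{n\ge0}\int\big(\varphi(x_{v_{n+1}(y)})-\varphi(x_{v_n(y)})\big)\,d\lambda(y)\\
&=\int\varphi\,d\lambda-\sum_v\pi(v)\varphi(x_v).
\end{align*}
The sums converge absolutely, since level $n$ contributes $O(\rho_n)$. Hence $\mu=\lambda$.
\end{proof}

\section{Preliminary lemmas}

In this section and the next, $X$ is uniformly perfect and scaled so that $\diam X>1$. Here we consider any family of balls $B_i=B(x_i,r_i)$ with $r_i\le1$ that satisfies the second part of (I). Define $n_i$ by $\rho_{n_i+1}<r_i\le\rho_{n_i}$.

We want to steer a walk away from all the points $x_i$, or towards all of them. These demands conflict, since arbitrarily many of the points may share a cell. The first lemma shows that each demand can still be met at most levels.

\begin{lemma}\label{le:select}
Let $\varepsilon>0$ and $0<q<\dim_LX$, and let $b$ be large. Consider the following two kinds of choice.
\begin{enumerate}[(a)]
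\item Choose a child $c(v)$ of each $v$. Call a level $n\ge n_i$ \emph{bad} for $i$ if $d(x_i,x_{c(v)})<b^{-1/2}\rho_n$ for some $v\in V_n$.
\item Choose a set $S(v)$ of $\lceil b^q\rceil$ children of each $v$. Call a level $n\ge n_i$ \emph{bad} for $i$ if $v_{n+1}(x_i)\notin S(v_n(x_i))$.
\end{enumerate}
In either case there are a choice and a constant $C$ such that, for all $i$ and $k$, at most $\varepsilon k+C$ of the levels $n_i,\dots,n_i+k-1$ are bad for $i$.
\end{lemma}

\begin{proof}
Put $N=\lceil b^{q/2}\rceil$ and $\theta=N/(4C_0^2)$. We make the choices level by level, keeping track of weights $a_i(n)$ for $n\ge n_i$. Set $a_i(n_i)=1$ and
\[
a_i(n+1)=\begin{cases}\theta a_i(n)&\text{if $n$ is bad for $i$,}\\ a_i(n)/(4C_0)&\text{otherwise.}\end{cases}
\]
The weight of a set at time $n$ is the sum of the $a_i(n)$ with $n_i\le n$ and $x_i$ in the set. By (I) and doubling, there is $A$, depending on $b$, such that a cell of level $n$ contains $x_i$ for at most $A/2$ indices with $n_i=n$.

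We show by induction that each cell of level $n$ has weight at most $A$ at time $n$. This is clear for $n=0$. If it holds for $n$, then each ball of radius $3\rho_n$ has weight at most $C_0A$ at time $n$. Let $v\in V_n$.

In case (a), since $q<\dim_LX$ and $b$ is large, $B(x_v,\rho_n)$ contains $N$ points $y$ that are $4b^{-1/2}\rho_n$-separated. The vertices $w=v_{n+1}(y)$ are children of $v$. The balls $B(x_w,b^{-1/2}\rho_n)$ are disjoint and lie in $B(x_v,2\rho_n)$. One of them has weight at most $C_0A/N$, and we let $c(v)$ be the corresponding child. A cell of level $n+1$ meets at most $C_0$ of the balls chosen in this way.

In case (b), $v$ has at least $\lceil b^q\rceil$ children, again because $q<\dim_LX$. Let $S(v)$ consist of those whose cells are heaviest at time $n$. The cell of any other child has weight at most $C_0A/N$.

In both cases, the indices in a cell of level $n+1$ for which $n$ is bad have total weight at most $C_0^2A/N$ at time $n$. So at time $n+1$ this cell has weight at most
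\[
\theta\frac{C_0^2A}{N}+\frac{C_0A}{4C_0}+\frac A2=A,
\]
which completes the induction.

If $\beta$ of the first $k$ levels are bad for $i$, then $\theta^\beta(4C_0)^{-k}\le a_i(n_i+k)\le A$. The lemma follows as soon as $b$ is so large that $\theta^\varepsilon\ge4C_0$.
\end{proof}

The measures we need satisfy one of the following estimates, for all $i$ and all $0<r\le r_i$:
\begin{align}
\mu(B(x_i,r))&\lesssim(r/r_i)^p\mu(B_i),\label{eq:up}\\
\mu(B(x_i,r))&\gtrsim(r/r_i)^p\mu(B_i).\label{eq:low}
\end{align}

\begin{lemma}\label{le:meas}\leavevmode
\begin{enumerate}[(a)]
\item If $t>\dim_AX$ and $0<p<t$, then some doubling measure with $\dim_A\mu\le t$ satisfies \eqref{eq:up}.
\item If $0<t<\dim_LX$ and $p>t$, then some doubling measure with $\dim_L\mu\ge t$ satisfies \eqref{eq:low}.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), put $s=\sigma=t$ and choose $\varepsilon>0$ with $t(1-\varepsilon)>p$. In case (b), choose $s>\dim_AX$, then $t<\sigma<\min\{p,\dim_LX\}$, and then $\varepsilon>0$ with $\sigma+\varepsilon s<p$. Fix $M>\max\{1,2s,s_0\}$. For large $b$, put
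\[
\delta=b^{-s},\qquad\gamma=\tfrac14(9b)^{-M}.
\]
Since $s>\dim_AX$, we have $\delta\#\Ch(v)\le1/2$ for all $v$.

Apply the corresponding case of Lemma \ref{le:select}, with $q=\sigma$ in case (b). Define a Markov $(\gamma,\delta)$-walk by first giving each child of $v$ probability $\delta$. The remaining probability is at least $1/4$. Give it to $c(v)$ in case (a), and divide it equally among $S(v)$ in case (b). By Proposition \ref{pr:exit}, the exit measure $\mu$ is doubling and $\dim_A\mu\le s$.

Fix $x\in X$, and put $\psi(v)=(1+d(x_v,x)/\rho_v)^{-M}$ and
\[
\Phi_n=\sum_{v\in V_n}G(v)\psi(v),\qquad
\eta_n=\sup_{v\in V_n}\frac1{\psi(v)}\sum_{w\in\Ch(v)}P(v,w)\psi(w).
\]
By \eqref{eq:green} and \eqref{eq:harnack}, we have $\mu(B(x,R))\lesssim(R/r)^{\max\{s,s_0\}}\mu(B(x,r))$ for all $r<R$. Summing \eqref{eq:last} over annuli gives $\Phi_n\lesssim\mu(B(x,\rho_n))$. The single term $v=v_n(x)$ gives the reverse inequality. Thus
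\begin{equation}\label{eq:phi}
\Phi_n\approx\mu(B(x,\rho_n)).
\end{equation}

We claim that
\begin{equation}\label{eq:step}
\Phi_{n+1}\le2\eta_n\Phi_n .
\end{equation}
For $w\in\Ch(v)$ we have $\psi(w)\le3^M\psi(v)$ and $\psi(v)\le(3b)^M\psi(w)$. In particular, $\eta_n\le3^M$. Define $\Phi^k_n$ like $\Phi_n$, but counting only the visits up to time $k$. Level $n+1$ is entered from level $n$ or $n+2$, so
\[
\Phi^{k+1}_{n+1}\le\eta_n\Phi^k_n+\gamma(3b)^M\Phi^k_{n+2}.
\]
Inequality \eqref{eq:step} is trivial for $\Phi^0$. If it holds for $\Phi^k$ and all $n$, then $\Phi^k_{n+2}\le4\cdot3^M\eta_n\Phi^k_n$. The choice of $\gamma$ now gives $\Phi^{k+1}_{n+1}\le2\eta_n\Phi_n^k\le2\eta_n\Phi_n^{k+1}$. Letting $k\to\infty$ proves the claim.

Next we show that
\begin{equation}\label{eq:eta}
\eta_n\le C'b^{-\sigma},\qquad\text{with $C'$ independent of $b$}.
\end{equation}
In case (b) this holds for all $x$ and $n$. In case (a) it holds when $x=x_i$ and $n\ge n_i$ is not bad for $i$.

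If $d(x_v,x)\ge4\rho_n$, every child $w$ of $v$ satisfies $d(x_w,x)\ge d(x_v,x)/2$. Hence $\psi(w)\le(4/b)^M\psi(v)$, which suffices. Otherwise $\psi(v)\ge5^{-M}$, and we use \eqref{eq:sum} at level $n+1$. In case (b), every child has $P(v,w)\le2b^{-\sigma}$. In case (a), every child except $c(v)$ has $P(v,w)=b^{-\sigma}$, while $\psi(c(v))\le b^{-M/2}\le b^{-\sigma}$. This proves \eqref{eq:eta}.

In case (a), let $C''=2\max\{C',3^M\}$. By \eqref{eq:phi}--\eqref{eq:eta} and Lemma \ref{le:select},
\[
\mu(B(x_i,\rho_{n_i+k}))\lesssim\big(C''b^{-t(1-\varepsilon)}\big)^k\mu(B(x_i,\rho_{n_i})).
\]
For large $b$ the bracket is at most $b^{-p}$, and \eqref{eq:up} follows.

In case (b), the same estimates give $\mu(B(x,\rho_{n+k}))\lesssim(2C'b^{-\sigma})^k\mu(B(x,\rho_n))$ for all $x$ and $n$. So $\dim_L\mu\ge t$ for large $b$. The ratio $G(v_{n+1}(x_i))/G(v_n(x_i))$ is at least $P(v_n(x_i),v_{n+1}(x_i))$. This is at least $b^{-s}$ at bad levels and at least $b^{-\sigma}/8$ at the other levels $n\ge n_i$. By \eqref{eq:green},
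\[
\mu(B(x_i,\rho_{n_i+k}))\gtrsim\big(b^{-\sigma-\varepsilon s}/8\big)^k\mu(B(x_i,\rho_{n_i})).
\]
For large $b$ this gives \eqref{eq:low}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The next lemma follows the pattern of \cite[Theorem 3.2]{ORS} and \cite[Lemma 4.1]{CS}. An extra weight in part (b) allows the holes to overlap.

\begin{lemma}\label{le:series}
Let $E$ be $(\alpha_n)$-perforated and let $\mu$ be doubling.
\begin{enumerate}[(a)]
\item If \eqref{eq:up} holds for the balls with $r_i\le1$, and $p>\kappa\tau$, then $\mu(E)>0$.
\item If \eqref{eq:low} holds for the balls with $r_i\le1$, and $0<\kappa p<\tau$, then $\mu(E)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $N\ge\Lambda$ so large that $\Lambda\alpha_n^{1/\kappa}\le1$ for $n>N$, and let $B=B(z,r)$ be given by (IV). Keep only the covering balls that meet $B$. The corresponding $B_i$ have $r_i\le1$ and lie in $3\Lambda B$. By \eqref{eq:up} and (I),
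\[
\mu(B\setminus E)\lesssim\sum_{n>N}\alpha_n^{p/\kappa}\mu(3\Lambda B)\lesssim\mu(B)\sum_{n>N}\alpha_n^{p/\kappa},
\]
with constants independent of $N$. For large $N$, this gives $\mu(B\setminus E)<\mu(B)$.

(b) By (I) and doubling, the radii in (II) tend to zero. Fix $x_0\in X$. Then $E$ is the union of the sets $E_k$, where $E_k$ consists of the $x\in E\cap B(x_0,k)$ with $r_{i_n}\le1$ for all $n\ge k$. It suffices to show that $E_k$ has outer measure zero.

Let $J$ be the set of $i$ such that $r_i\le1$ and $\Lambda B_i$ meets $E_k$. For $i\in J\cap I_n$, put $d_i=\dist(x_i,E)$ and $U_i=B(x_i,d_i/(2\Lambda))$. By (III),
\[
\Lambda^{-1}\alpha_n^\kappa\le d_i/r_i<\Lambda .
\]
If $y\in U_i$, then $y\in B_i$, $d_i\le2\dist(y,E)$ and $r_i\ge\dist(y,E)/(2\Lambda)$. Group the radii dyadically and use (I). For each fixed $\varepsilon>0$, this shows that the function $\sum_{i\in J}(d_i/r_i)^\varepsilon\mathbf 1_{U_i}$ is bounded. It also has bounded support. Integrating and using \eqref{eq:low}, we get
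\[
\infty>\sum_{i\in J}(d_i/r_i)^\varepsilon\mu(U_i)
\gtrsim\sum_{n\ge k}\alpha_n^{\kappa(p+\varepsilon)}\sum_{i\in J\cap I_n}\mu(\Lambda B_i)
\ge\mu(E_k)\sum_{n\ge k}\alpha_n^{\kappa(p+\varepsilon)} .
\]
The last series diverges for small $\varepsilon$, so $\mu(E_k)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every doubling measure satisfies \eqref{eq:up} for $p<\dim_L\mu$, and \eqref{eq:low} for $p>\dim_A\mu$. Lemmas \ref{le:meas} and \ref{le:series} therefore give four statements about doubling measures.
\begin{enumerate}[(i)]
\item If $\dim_L\mu>\kappa\tau$, then $\mu(E)>0$.
\item If $\dim_A\mu<\tau/\kappa$, then $\mu(E)=0$.
\item If $0<t<\min\{\tau/\kappa,\dim_LX\}$, then $\mu(E)=0$ for some $\mu$ with $\dim_L\mu\ge t$.
\item If $\max\{\kappa\tau,\dim_AX\}<t<\infty$, then $\mu(E)>0$ for some $\mu$ with $\dim_A\mu\le t$.
\end{enumerate}
Together with \eqref{eq:dims}, these prove all the assertions.
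\end{proof}

\begin{example}
The second part of (I) cannot be dropped. Take the fat symmetric Cantor set with $\alpha_n=2^{-n}$, and list its $n$th generation $2^{n^2}$ times. All the other conditions persist, but the new sequence has $\tau=\infty$.

Nor can uniform perfectness be dropped (compare \cite[Section 5]{ORS}). On $X=\{1,2,3\}^{\mathbb N}$, let $d(x,y)=2^{-n^2}$, where $n$ is the length of the common prefix of $x$ and $y$. The set $E=\{1,2\}^{\mathbb N}$ is perforated with $\alpha_n=2^{-2n-1}$, so $\tau=0$. However, a doubling measure gives each of the three subcylinders of a cylinder at least a fixed fraction of its mass. Hence $E$ is thin.
\end{example}

\section{Proof of Theorem \ref{thm:all}}

From now on $b=10$, the space need not be uniformly perfect, and all walks are $(\gamma,\gamma^2)$-walks with $\gamma\le\gamma_0$. For any walk, the conditional mean of $u(W_{k+1})$ lies between $\MM^-_\gamma u(W_k)$ and $\MM^+_\gamma u(W_k)$. For a given $u$, each extreme is attained by a Markov walk.

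For a Markov walk with exit measure $\mu$, and a Borel set $A$, put $h_A(v)=\PP_v(\xi\in A)$. Then $Ph_A=h_A$. Every vertex is reached from $V_0$ with positive probability, so
\begin{equation}\label{eq:ac}
h_A(v)\le C(v)\mu(A),
\end{equation}
with $C(v)$ independent of $A$. By \eqref{eq:tail}, as $v\to x$, the function $h_A$ tends to $1$ if $x$ is interior to $A$, and to $0$ if $x\notin\overline A$.

\begin{lemma}\label{le:zeroone}
Let $E$ be fat, fix $\gamma$, and let $h(v)$ be the infimum of $\PP_v(\xi\in E)$ over all walks from $v$. Then $\sup_{V_n}h\to1$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Suppose not. Then there are $\varepsilon\in(0,1/2)$ and a union $V'$ of infinitely many levels such that each $v\in V'$ is the start of a walk with $\PP_v(\xi\in E)<1-2\varepsilon$. Stop this walk when, for the first time, it is in $V'$ and the conditional probability of $\{\xi\in E\}$ exceeds $1-\varepsilon$. It is stopped with probability at most $(1-2\varepsilon)/(1-\varepsilon)<1$. It visits $V'$ at arbitrarily late times, so by L\'evy's zero--one law it is stopped almost surely on $\{\xi\in E\}$.

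Now start from $V_0$ and walk in any way until $V'$ is reached. Follow the walk chosen for that vertex. Whenever the current walk is stopped, restart with the walk chosen for the current vertex. Almost surely there are only finitely many restarts, and the last walk ends outside $E$. By Proposition \ref{pr:exit}, the exit measure is a doubling measure that vanishes on $E$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
(a) Given $u$, choose a Markov walk with $Pu=\MM^+_\gamma u$. Then $u(W_k)$ is a bounded submartingale whose limit vanishes on $\{\xi\notin E\}$. Hence
\begin{equation}\label{eq:sub}
u(v)\le\PP_v(\xi\in E).
\end{equation}
By \eqref{eq:ac} and Proposition \ref{pr:exit}, $E$ is not thin. Conversely, suppose that $\lambda(E)>0$ for a doubling measure $\lambda$. Choose a compact $K\subset E$ with $\lambda(K)>0$, and represent $\lambda$ by Proposition \ref{pr:conv}. Then $u=h_K$ has the required properties.

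(b) Given $u$, choose a Markov walk with $Pu=\MM^-_\gamma u$. The nonnegative supermartingale $u(W_k)$ has a finite limit almost surely. So the exit measure vanishes on $E$. Conversely, suppose that $\lambda(E)=0$, and represent $\lambda$ as before. Choose open sets $U_j\supset E$ with $\lambda(U_j)<2^{-j}$, and put $u=\sum_jh_{U_j}$. This function is finite by \eqref{eq:ac}, satisfies $\MM_\gamma^-u\le Pu=u$, and tends to infinity at every point of $E$.

(c) By backward induction, $(\MM^+_\gamma)^k\chi(v)$ is the supremum of $\EE_v\chi(W_k)$ over all walks, and $(\MM^-_\gamma)^k\chi(v)$ is the infimum. Applying \eqref{eq:tail} conditionally at time $k$ gives
\[
\PP_v\big(d(\xi,x_{W_k})\ge\rho_{W_k}^{1/2}\big)\le3b\,\EE_v\rho_{W_k}^{1/2}\le3b\,5^{-k/2}.
\]
Let $E_\varepsilon$ be the $\varepsilon$-neighbourhood of $E$. For fixed $\varepsilon>0$, it follows that
\begin{equation}\label{eq:squeeze}
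\PP_v(\xi\in E)-o(1)\le\EE_v\chi(W_k)\le\PP_v(\xi\in E_\varepsilon)+o(1)
\end{equation}
as $k\to\infty$, uniformly over all walks. Take infima over walks, and let $k\to\infty$ and then $\varepsilon\to0$. Since $E$ is closed, $\omega^-_\gamma(v)$ exists and equals $\inf\PP_v(\xi\in E)$.

Next let $u=\limsup_k(\MM^+_\gamma)^k\chi$. Then $u\le\MM^+_\gamma u$. By \eqref{eq:squeeze} and \eqref{eq:tail}, $u(v)\to0$ as $v\to x\notin E$. So \eqref{eq:sub} holds for some walk, and \eqref{eq:squeeze} gives
\[
u(v)\le\sup\PP_v(\xi\in E)\le\liminf_k(\MM^+_\gamma)^k\chi(v).
\]
Thus $\omega_\gamma^+(v)$ exists and equals $\sup\PP_v(\xi\in E)$.

If $\omega^+_\gamma\not\equiv0$, then $E$ is not thin, by (a). If $E$ is not thin, Proposition \ref{pr:conv} gives $\omega^+_\gamma\not\equiv0$ for small $\gamma$. If $E$ is fat, then $\omega^-_\gamma\not\equiv0$ for every $\gamma$, by Lemma \ref{le:zeroone}. If $E$ is not fat, Proposition \ref{pr:conv} and \eqref{eq:ac} give $\omega^-_\gamma\equiv0$ for small $\gamma$.
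\end{proof}

\section{Fat sets in product spaces}

We first show that, at every small scale, a fat set nearly fills some cell for all measures with a given doubling constant.

\begin{lemma}\label{le:density}
Let $E\subset X$ be fat, $C\ge1$ and $\varepsilon>0$. For every large $n$ there is $v\in V_n$ such that $\lambda(Q_v\setminus E)\le\varepsilon\lambda(Q_v)$ for all measures $\lambda$ with doubling constant $C$.
\end{lemma}

\begin{proof}
Let $M=1+\log_2C$. Fix $\gamma$ so small that \eqref{eq:moment} holds and Proposition \ref{pr:conv} applies to all these $\lambda$. Stop the walk representing $\lambda$ at its first visit to $V_n$. The mass arriving at $w\in V_n$ is at most $G(w)\le2\lambda(Q_w)$. So, for $v\in V_n$,
\[
\lambda(Q_v\setminus E)\le2\sum_{w\in V_n}\lambda(Q_w)\,\PP_w(\xi\in Q_v\setminus E).
\]
Let $L\ge2$. By \eqref{eq:moment} and doubling, the terms with $d(x_w,x_v)\ge L\rho_n$ contribute at most $C'L^{-1}\lambda(Q_v)$, where $C'$ does not depend on $L$, $n$ or $\lambda$.

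Let $h$ be as in Lemma \ref{le:zeroone}. For large $n$, each remaining $w$ is joined to $v$ by a path whose length depends only on $L$, by \eqref{eq:path}. A walk from $v$ follows this path with probability bounded below, and may then continue as any walk from $w$. Hence $\PP_w(\xi\notin E)\le C_L(1-h(v))$. Altogether,
\[
\lambda(Q_v\setminus E)\le\big(C'L^{-1}+C'_L(1-h(v))\big)\lambda(Q_v).
\]
Choose $L$ large, and then choose $v$ by Lemma \ref{le:zeroone}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:prod}]
Products of doubling measures are doubling, which proves necessity. Conversely, let $E$ and $E'$ be fat. Give $X\times X'$ the maximum metric, and let $\mu$ be doubling on it, with constant $C_\mu$. Fix $M>\log_2C_\mu$. For a cell $Q'$ of level $n$ in $X'$, with centre $z$, define a measure on $X$ by
\[
\lambda(A)=\int_{A\times X'}\big(1+d(y,z)/\rho_n\big)^{-M}\,d\mu(x,y).
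\]
All constants below are independent of $n$ and $Q'$. Summing over annuli gives $\lambda(Q_v)\approx\mu(Q_v\times Q')$ for $v\in V_n$.

Let $r\le100\rho_n$, and take a maximal $r$-separated set $\{y_j\}$ in $X'$. The weight varies by a bounded factor on each $B(y_j,r)$, and
\[
\mu\big(B(x,2r)\times B(y_j,r)\big)\lesssim\mu\big(B(x,r/2)\times B(y_j,r/2)\big).
\]
Summing over $j$ shows that $\lambda$ is doubling at radii $r\le100\rho_n$.

Let $\lambda'$ be obtained by multiplying $\lambda$ on each cell $Q_w$, $w\in V_n$, by $m(Q_w)/\lambda(Q_w)$. These factors are comparable on nearby cells, so $\lambda'$ is doubling at radii at most $4\rho_n$. On larger balls it is comparable to $m$. Thus $\lambda'$ is doubling, with a constant $C$ that depends only on $C_\mu$, $M$ and $m$.

Let $v\in V_n$ be given by Lemma \ref{le:density} for this $C$ and a small $\varepsilon$. It does not depend on $Q'$. Since $\lambda$ and $\lambda'$ are proportional on $Q_v$,
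\[
\mu\big((Q_v\setminus E)\times Q'\big)\lesssim\lambda(Q_v\setminus E)\le\varepsilon\lambda(Q_v)\lesssim\varepsilon\mu(Q_v\times Q').
\]
By symmetry, for large $n$ we can choose $Q'$ so that also
\[
\mu\big(Q_v\times(Q'\setminus E')\big)\lesssim\varepsilon\mu(Q_v\times Q').
\]
For small $\varepsilon$, these two sets carry less than the full measure of $Q_v\times Q'$. Hence $\mu(E\times E')>0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BP} M. Bourdon and H. Pajot, \emph{Cohomologie $\ell_p$ et espaces de Besov}, J. Reine Angew. Math. 558 (2003), 85--108.
\bibitem{BHM} S. M. Buckley, B. Hanson and P. MacManus, \emph{Doubling for general sets}, Math. Scand. 88 (2001), 229--245.
\bibitem{BG} P. Bylund and J. Gudayol, \emph{On the existence of doubling measures with certain regularity properties}, Proc. Amer. Math. Soc. 128 (2000), 3317--3327.
\bibitem{CFMS} L. Caffarelli, E. Fabes, S. Mortola and S. Salsa, \emph{Boundary behavior of nonnegative solutions of elliptic operators in divergence form}, Indiana Univ. Math. J. 30 (1981), 621--640.
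\bibitem{CS} M. Cs\"ornyei and V. Suomala, \emph{On Cantor sets and doubling measures}, J. Math. Anal. Appl. 393 (2012), 680--691.
\bibitem{ES} P. Erd\H{o}s and J. L. Selfridge, \emph{On a combinatorial game}, J. Combin. Theory Ser. A 14 (1973), 298--301.
\bibitem{FPS} J. Flesch, A. Predtetchinski and V. Suomala, \emph{The doubling metric and doubling measures}, arXiv:1908.07566.
\bibitem{HWW} D. Han, L. Wang and S. Wen, \emph{Thickness and thinness of uniform Cantor sets for doubling measures}, Nonlinearity 22 (2009), 545--551.
\bibitem{He} J. Heinonen, \emph{Lectures on analysis on metric spaces}, Springer, 2001.
\bibitem{KL} A. K\"aenm\"aki and J. Lehrb\"ack, \emph{Measures with predetermined regularity and inhomogeneous self-similar sets}, Ark. Mat. 55 (2017), 165--184.
\bibitem{KLW} R. Kaufman, J. G. Llorente and J.-M. Wu, \emph{Nonlinear harmonic measures on trees}, Ann. Acad. Sci. Fenn. Math. 28 (2003), 279--302.
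\bibitem{LS} J. Luukkainen and E. Saksman, \emph{Every complete doubling metric space carries a doubling measure}, Proc. Amer. Math. Soc. 126 (1998), 531--534.
\bibitem{Oj} T. Ojala, \emph{On $(\alpha_n)$-regular sets}, Ann. Acad. Sci. Fenn. Math. 39 (2014), 655--673; arXiv:1306.3936.
\bibitem{ORS} T. Ojala, T. Rajala and V. Suomala, \emph{Thin and fat sets for doubling measures in metric spaces}, Studia Math. 208 (2012), 195--211.
\bibitem{PW} F. Peng and S. Wen, \emph{Fatness and thinness of uniform Cantor sets for doubling measures}, Sci. China Math. 54 (2011), 75--81.
\bibitem{PS} Y. Peres and S. Sheffield, \emph{Tug-of-war with noise: a game-theoretic view of the $p$-Laplacian}, Duke Math. J. 145 (2008), 91--120.
\bibitem{SW} S. G. Staples and L. A. Ward, \emph{Quasisymmetrically thick sets}, Ann. Acad. Sci. Fenn. Math. 23 (1998), 151--168.
\bibitem{VK} A. L. Vol'berg and S. V. Konyagin, \emph{On measures with the doubling condition}, Izv. Akad. Nauk SSSR Ser. Mat. 51 (1987), 666--675.
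\bibitem{WWW} W. Wang, S. Wen and Z.-Y. Wen, \emph{Fat and thin sets for doubling measures in Euclidean space}, Ann. Acad. Sci. Fenn. Math. 38 (2013), 535--546.
\bibitem{Wu} J.-M. Wu, \emph{Null sets for doubling and dyadic doubling measures}, Ann. Acad. Sci. Fenn. Ser. A I Math. 18 (1993), 77--91.
\end{thebibliography}

\end{document}
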